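\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{{\bf R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bd}{{\partial\Omega}}
\newcommand{\sw}{\mathcal{W}}
\newcommand{\sm}{\mathcal{M}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Gab}{G^{\alpha\beta}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title[The cancellation property]{Necessary and Sufficient Conditions for the Cancellation Property of the Green's Functions for the Laplace Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We determine exactly which bounded $C^1$ domains in $\R^n$, $n\ge3$, have the cancellation property found by Hoff for the derivatives of the Dirichlet and Neumann Green's functions. At order zero they are the $C^{1,1}$ domains. At order $m\ge1$ they are the $C^{m,1}$ domains for which certain Riesz transforms of the curvature or its derivatives are bounded, and the criterion depends on the boundary condition. We also prove cancellation estimates in rough domains and lower from $C^5$ to $C^{1,1}$ the regularity needed for an estimate in fluid mechanics.

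\section{Introduction}

Let $G$ be either the Dirichlet Green's function $G_D$ or the Neumann Green's function $G_N$ of a bounded domain $\Omega\subset\R^n$, $n\ge3$. For a vector field $\sigma$ put
$$L_\sigma=\sigma(x)\cdot\nabla_x+\sigma(y)\cdot\nabla_y .$$
Hoff \cite[Theorem 5.1]{hoff} proved that, for local fields $\sigma$ which span the tangent planes of $\bd$,
\begin{equation}\label{1.1}
|L_\sigma D_x^\alpha D_y^\beta G(x,y)|\le C|x-y|^{2-n-|\alpha|-|\beta|},\qquad|\alpha|,|\beta|\le m .
\end{equation}
Thus $L_\sigma$, although of first order, does not make the singularity worse. We call \eqref{1.1} the \emph{cancellation property of order $m$}. Hoff's theorem, which includes two variants of \eqref{1.1}, assumes that $\bd$ is of class $C^{m+3+\lfloor n/2\rfloor}$.

We replace this hypothesis by one that is necessary and sufficient. Let $\Omega$ be a $C^1$ domain, and near $z\in\bd$ write $\bd$ as the graph of a function $\psi^z$ over its tangent plane. Our main result, Theorem \ref{main}, says the following.
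\begin{itemize}
\item Cancellation of order $0$ holds if and only if $\bd$ is $C^{1,1}$.
\item Cancellation of order $m\ge1$ holds for $G_D$, respectively $G_N$, if and only if $\bd$ is $C^{m,1}$ and the first, respectively the second, of the integrals
\begin{equation}\label{1.2}
\begin{aligned}
I_D(z,t)&=\int_{t<|\xi|<R_0}\frac{\xi}{|\xi|^n}\otimes D^{m-1}\Delta\psi^z(\xi)\,d\xi,\\
I_N(z,t)&=\int_{t<|\xi|<R_0}\frac{\xi}{|\xi|^n}\otimes D^{m+1}\psi^z(\xi)\,d\xi
\end{aligned}
\end{equation}
is bounded uniformly in $z\in\bd$ and $t\in(0,R_0]$.
\end{itemize}
Here $\xi\in\R^{n-1}$ and $R_0$ is the size of the boundary charts. For $m=1$ these integrals are, up to bounded errors, the truncated Riesz transforms of the mean curvature and of the whole second fundamental form.

Two consequences illustrate the criterion for $m\ge1$; both are proved in Corollary \ref{cor}. First, since the kernel in \eqref{1.2} is odd, a $C^{m+1}$ boundary with Dini continuous top derivatives suffices in every dimension. No modulus of continuity that violates the Dini condition suffices, even for convex domains. Second, cancellation for $G_N$ implies cancellation for $G_D$, but not conversely. For example, let a domain in $\R^3$ be smooth except at one point, near which its boundary is $x_3=r^2\cos3\theta$ in cylindrical coordinates. Then cancellation of order one holds for $G_D$ and fails for $G_N$.

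One can also ask for \eqref{1.1} with $m=0$ for whatever tangential fields a rough domain happens to carry. For Lipschitz fields we prove it in all Lipschitz domains, and for $G_D$ in all bounded open sets with a dimensional constant. For $C^{0,s}$ fields we prove the corresponding bound in all $C^1$ domains. In Lipschitz domains we find the range of admissible $s$ exactly for $G_D$, and for $G_N$ up to one endpoint, which we leave undecided.

The proofs do not use the boundary integral iteration of \cite{hoff}. At order zero we express $L_\sigma G$ through a variational identity. To pass to derivatives we compare a local solution with a solution in the tangent half-space. Up to bounded terms, the top derivatives of the difference are given by one explicit term, linear in $\psi^z$, whose size is measured by \eqref{1.2}. This expansion yields both directions of the theorem.

Section 2 collects notation and the classical estimates that we use. Section 3 treats order zero in rough domains. Section 4 gives pointwise bounds valid in every $C^{m,1}$ domain, with a weight which is at worst logarithmic. The main theorem is proved in Section 5, and Section 6 contains the application. The comparison with half-space solutions is carried out in the Appendix.

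\medskip
The closest earlier work is \cite{hoff}, to which the cancellation property, its three formulations and its application are due. In smooth planar domains related cancellations were obtained by conformal mapping in \cite{fll} and \cite{fjl}. The identities in Section 3 are forms of Rellich's identity and of the variational formulas of Hadamard and of Garabedian and Schiffer \cite{gs}; the same deformation tensor is used in \cite{fjll} to prove $L^p$ commutator bounds in smooth planar domains. The role of Dini conditions in boundary regularity is classical, see \cite{widman}. Boundary asymptotics without a Dini condition were studied by Kozlov and Maz'ya \cite{km}, and a different link between Riesz transforms and boundary smoothness is given in \cite{mmv}. We know of no earlier necessary condition for \eqref{1.1}.

\section{Preliminaries}

Except in Theorem \ref{rough}(c), $\Omega$ is a bounded connected Lipschitz domain in $\R^n$, $n\ge3$, with outer normal $\nu$. We write $d(x)=\operatorname{dist}(x,\bd)$ and $\Omega_r(x)=\Omega\cap B_r(x)$, and $x'$ denotes any point of $\bd$ nearest to $x$. For $x=(\tilde x,x_n)$ we put $x^*=(\tilde x,-x_n)$, and $B_r^+=B_r(0)\cap\{x_n>0\}$. The tensor of all derivatives of order $j$ is $D^j$, and $\tilde D^j$ is its analogue in the variables $\tilde x$. A field is \emph{tangential} if $\sigma\cdot\nu=0$ a.e.\ on the part of $\bd$ where it is defined. Constants $C$ may depend on $\Omega$ and on the orders and exponents involved.

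\begin{definition}\label{chart}
$\Omega$ is a $C^1$ domain if there is $R_0>0$ such that each $z\in\bd$ is the origin of orthonormal coordinates, the \emph{coordinates at $z$}, in which for $R\le R_0$
$$\sw_R^z\equiv\Omega\cap\{|\tilde x|<R,\ |x_n|<R\}=\{|\tilde x|<R,\ \psi^z(\tilde x)<x_n<R\},$$
where $\psi^z\in C^1$, $\psi^z(0)=0$, $\nabla\psi^z(0)=0$ and $|\nabla\psi^z|\le1/4$. In these coordinates we define the tangential fields
$$\tau_i^z(x)=e_i+\partial_i\psi^z(\tilde x)e_n,\qquad i<n.$$
$\Omega$ is a $C^{m,1}$ domain if, after decreasing $R_0$, the $\psi^z$ are bounded in $C^{m,1}$ uniformly in $z$.
\end{definition}

By compactness and the implicit function theorem, $\Omega$ is $C^{m,1}$ as soon as each $\psi^z$ is $C^{m,1}$ near the origin. Domains of class $C^{m+1,\omega}$, for a concave modulus of continuity $\omega$, are defined in the same way.

Let $\Gamma(x)=((n-2)c_n)^{-1}|x|^{2-n}$, where $c_n$ is the area of the unit sphere. Put $\kappa=0$ in the Dirichlet case and $\kappa=|\Omega|^{-1}$ in the Neumann case. Then $G(x,\cdot)$ satisfies
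$$\Delta G(x,\cdot)=\kappa-\delta_x$$
with the homogeneous boundary condition, and $G_N(x,\cdot)$ has mean zero. (The sign is opposite to that in \cite{hoff}.) In a double sign the upper one refers to the Dirichlet case. Thus the Green's function of the upper half-space is
$$G_0(x,y)=\Gamma(x-y)\mp\Gamma(x-y^*).$$
Throughout, $x\neq y$ and
$$\Gab=D_x^\alpha D_y^\beta G,\qquad k=|\alpha|+|\beta|,\qquad V=(\nabla_x+\nabla_y)G .$$

A \emph{solution} in a ball $B$ is a bounded function $u\in H^1(\Omega\cap B)$ with the following property. In the Dirichlet case $\Delta u=0$ and $u=0$ on $\bd\cap B$. In the Neumann case $\Delta u$ is constant and $\partial_\nu u=0$ weakly on $\bd\cap B$. We use four classical facts. In the last three, $u$ is a solution in $B_r(x)$ with $|u|\le1$, where $x\in\overline\Omega$ and $r\le\operatorname{diam}\Omega$.

\smallskip\noindent
(F1) \cite{gw,kp,ck} $G$ is symmetric, $G(x,y)-\Gamma(x-y)$ is smooth on $\Omega\times\Omega$, and $|G(x,y)|\le C|x-y|^{2-n}$. For $y\in\Omega$, each $D_y^\beta G(\cdot,y)$ is a solution away from $y$. (The Neumann function of \cite{kp,ck} differs from ours by $\phi(x)+\phi(y)$ with $\phi$ bounded.)

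\smallskip\noindent
(F2) (Caccioppoli, De Giorgi--Nash.) We have $\int_{\Omega_{r/2}(x)}|\nabla u|^2\le Cr^{n-2}$. There is $\gamma_0>0$ such that $\operatorname{osc}_{\Omega_t(x)}u\le C(t/r)^{\gamma_0}$ for $t\le r$. In a $C^1$ domain any $\gamma_0<1$ is allowed.

\smallskip\noindent
(F3) (Jerison--Kenig \cite{jk,kenig}.) On $\bd\cap B_{r/2}(x)$ the truncated nontangential maximal function of $\nabla u$ has $L^2$ norm at most $Cr^{(n-3)/2}$. The nontangential limit of $\nabla u$ exists a.e.\ there; it is normal in the Dirichlet case and tangential in the Neumann case.

\smallskip\noindent
(F4) (Schauder \cite{adn,lieb}.) If $\Omega$ is $C^{m,1}$ with $m\ge1$, then in $\Omega_{r/2}(x)$ we have $|D^ju|\le Cr^{-j}$ for $j\le m$, and the $C^{0,1/2}$ seminorm of $D^mu$ is at most $Cr^{-m-1/2}$.

\smallskip
The local statement (F3) follows as usual by applying the $L^2$ estimates for the regularity and Neumann problems on a family of Lipschitz cylinders and averaging over the family. A constant Laplacian is harmless in (F2)--(F4), because testing against an interior bump function gives $|\Delta u|\le Cr^{-2}$. Using (F4) in each variable in turn we get, in a $C^{m,1}$ domain,
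\begin{equation}\label{2.1}
|\Gab(x,y)|\le C|x-y|^{2-n-k},\qquad|\alpha|,|\beta|\le m .
\end{equation}
Finally, $(\nabla_x+\nabla_y)\Gamma(x-y)=0$. Hence $V$ extends smoothly across the diagonal and is harmonic in $\Omega$ in each variable.

\section{Cancellation in Rough Domains}

In this section we study, for $0<s\le1$, the bound
\begin{equation}\label{3.1}
|L_\sigma G(x,y)|\le C|\sigma|_{C^{0,s}(\overline\Omega)}|x-y|^{1-n+s}\quad\text{for all tangential }\sigma .
\end{equation}
It is governed by the exponents $\gamma\in[0,1]$ for which
\begin{equation}\label{3.2}
|G(x_1,y)-G(x,y)|\le C\frac{|x_1-x|^\gamma}{|x-y|^{n-2+\gamma}}\quad\text{when }|x_1-x|\le\tfrac12|x-y| .
\end{equation}

\begin{theorem}\label{rough}
In {\rm(a)} and {\rm(b)} let $\Omega$ be a Lipschitz domain and $0<s\le1$.

\smallskip\noindent
{\rm(a)} If \eqref{3.1} holds, then \eqref{3.2} holds with $\gamma=1-s$.

\smallskip\noindent
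{\rm(b)} If \eqref{3.2} holds for some $\gamma>1-s$, then \eqref{3.1} holds. For $G_D$ it suffices that $\gamma=1-s$. In particular \eqref{3.1} always holds for $s=1$, and it holds for all $s$ if $\Omega$ is $C^1$.

\smallskip\noindent
{\rm(c)} Let $\Omega\subset\R^n$ be any bounded open set, and let $\sigma$ be a field on $\R^n$ with Lipschitz constant $\ell$ whose flow maps $\Omega$ onto itself. Then
$$|L_\sigma G_D(x,y)|\le C(n)\,\ell\,|x-y|^{2-n}.$$
\end{theorem}

\step{Proof of (a).} For $s=1$ the claim follows from (F1), so let $s<1$. Fix $x,y$ and a unit vector $q$, and put $\delta=\min\{d(x),|x-y|\}$. The field $\sigma(w)=(\delta-|w-x|)_+^s\,q$ has norm at most $C$ and vanishes on $\bd$ and at $y$. Thus \eqref{3.1} gives
$$|\nabla_xG(x,y)|\le C\delta^{-s}|x-y|^{1-n+s}.$$
In a Lipschitz domain, $x$ and $x_1$ can be joined by a path of length at most $C|x-x_1|$ on which $d$ is at least $C^{-1}$ times the arc length to the nearer endpoint. Integration along this path gives \eqref{3.2} when $|x_1-x|/|x-y|$ is small. Otherwise \eqref{3.2} follows from (F1).

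\step{Proof of (b).} Let $|\sigma|_{C^{0,s}}=1$, $r=|x-y|$, $u=G(x,\cdot)$ and $v=G(y,\cdot)$. Take a cutoff $\eta\in C_c^\infty(B_{r/2}(x))$ with $\eta=1$ on $B_{r/4}(x)$ and $|\nabla\eta|\le C/r$. The smooth field
$$X=\eta\,\sigma(x)+(1-\eta)\sigma(y)$$
agrees with $\sigma$ at $x$ and $y$, and $|DX|\le Cr^{s-1}$. Since $\sigma$ is tangential,
\begin{equation}\label{3.3}
|X\cdot\nu|(z)\le|X(z)-\sigma(z)|\le C\min\{|z-x|,|z-y|\}^s\quad\text{a.e.\ on }\bd .
\end{equation}
Put $S=DX+DX^{tr}-(\dv X)\,\mathrm{Id}$ and
$$J=(X\cdot\nabla u)\nabla v+(X\cdot\nabla v)\nabla u-(\nabla u\cdot\nabla v)X .$$
Then
$$\dv J=(X\cdot\nabla u)\Delta v+(X\cdot\nabla v)\Delta u+S\nabla u\cdot\nabla v .$$
This holds in $\Omega$ in the sense of distributions, because near each pole one of $u,v$ is smooth and the identity is linear in the other. By (F3) we may apply the divergence theorem, approximating $\Omega$ nontangentially from inside, and $J\cdot\nu=\pm(X\cdot\nu)\nabla u\cdot\nabla v$ on $\bd$. Therefore
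\begin{equation}\label{3.4}
\begin{aligned}
L_\sigma G(x,y)={}&\int_\Omega\big[S\nabla u\cdot\nabla v+\kappa X\cdot\nabla(u+v)\big]\\
&\mp\int_\bd(X\cdot\nu)\,\nabla u\cdot\nabla v .
\end{aligned}
\end{equation}

The matrix $S$ vanishes unless $r/4\le|z-x|\le r/2$, so by (F1) and (F2) its contribution is at most $Cr^{s-1}r^{2-n}$. The same facts on dyadic shells give $\int_\Omega(|\nabla u|+|\nabla v|)\le C\le Cr^{1-n+s}$. It remains to bound the boundary integral.

Let $A_t=\{z\in\bd:t<|z-x|\le2t\}$, where $t=2^jr$ and $j$ is an integer. By (F1) and (F3),
\begin{equation}\label{3.5}
|\nabla u|_{L^2(A_t)}\le Ct^{(1-n)/2}.
\end{equation}
Since $1-n+s<0$, the integral of $|z-x|^s|\nabla u|^2$ over $\bd\cap\{|z-x|>r/8\}$ is at most $Cr^{1-n+s}$. The same is true with $y$ and $v$ in place of $x$ and $u$. By \eqref{3.3} and the Cauchy--Schwarz inequality, this controls the part of the boundary integral at distance more than $r/8$ from both poles.

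Now let $t\le r/16$ and suppose that $A_t\ne\emptyset$, so that $t\ge d(x)/2$. By \eqref{3.2} the oscillation of $v$ on $\Omega_{8t}(x)$ is at most $C(t/r)^\gamma r^{2-n}$. Apply (F3) to $v-v(x)$ in the Neumann case. In the Dirichlet case apply it to $v$, which vanishes on $A_t$. In both cases
$$|\nabla v|_{L^2(A_t)}\le Ct^{(n-3)/2}(t/r)^\gamma r^{2-n}.$$
With \eqref{3.3} and \eqref{3.5} this shows that $A_t$ contributes at most
$$C(t/r)^{s+\gamma-1}r^{1-n+s}.$$
If $\gamma>1-s$, the sum over $t$ is at most $Cr^{1-n+s}$.

In the Dirichlet case $G(x',z)=0$, so (F2) gives
$$|u(z)|\le C\big(d(x)/|z-x|\big)^{\gamma_0}|z-x|^{2-n}.$$
Hence \eqref{3.5} gains a factor $(d(x)/t)^{\gamma_0}$. These factors have a bounded sum over $t\ge d(x)/2$, so $\gamma=1-s$ suffices. The shells around $y$ are treated in the same way. The last assertion of (b) holds because (F1) and (F2) give \eqref{3.2} with $\gamma=\gamma_0$.

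\step{Proof of (c).} Here $G_D$ is the kernel of the inverse of $-\Delta$ on $H_0^1(\Omega)$. Let $f,g\in C_c^\infty(\Omega)$ be nonnegative with disjoint supports, and let $u,v\in H_0^1(\Omega)$ solve $-\Delta u=f$ and $-\Delta v=g$. Let $\Phi_t$ be the flow of $\sigma$ and $M=D\Phi_t$, so that $|M-\mathrm{Id}|\le e^{\ell|t|}-1$ a.e. Test the two equations with $v\circ\Phi_t$ and $u\circ\Phi_{-t}$ respectively. Changing variables in the second and subtracting, we get
$$\int\big(f\,v\circ\Phi_t-g\,u\circ\Phi_{-t}\big)=\int\big[M-(\det M)(M^{tr})^{-1}\big]\nabla u\cdot(\nabla v)\circ\Phi_t .$$
Both sides vanish at $t=0$. Dividing by $t$ and letting $t\to0$ gives
\begin{equation}\label{3.6}
\Big|\iint L_\sigma G_D(x,y)f(x)g(y)\,dx\,dy\Big|\le C(n)\,\ell\int_\Omega|\nabla u||\nabla v| .
\end{equation}

Suppose for the moment that $\Omega$ is smooth, and extend $u$ and $v$ by zero. Then $u=\Gamma*(f-\mu)$, where $\mu$ is the nonnegative measure on $\bd$ with density $-\partial_\nu u$. Since $u\ge0$, we have $\Gamma*\mu\le\Gamma*f$. Likewise $v=\Gamma*(g-\mu')$ with $\mu'\ge0$ and $\Gamma*\mu'\le\Gamma*g$. By homogeneity and rotation invariance, $|\nabla\Gamma|*|\nabla\Gamma|=C(n)\Gamma$. Hence
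$$\int|\nabla u||\nabla v|\le C(n)\int\Gamma*(f+\mu)\,d(g+\mu')\le4C(n)\int(\Gamma*f)\,g .$$
The resulting bound extends to general $\Omega$ by exhaustion with smooth open sets, since the corresponding solutions converge in $H^1_0(\Omega)$. Insert it in \eqref{3.6} and let $f$ and $g$ tend to point masses. \qed

\section{Pointwise Bounds}

In this section $\Omega$ is a $C^{m,1}$ domain with $m\ge1$, and $I$ denotes $I_D$ or $I_N$ from \eqref{1.2}, according to the boundary condition. Define
$$\Theta(x)=\sup\{|I(x',t)|:d(x)\le t\le R_0\},$$
with $\Theta(x)=0$ if $d(x)>R_0$. Since $D^{m+1}\psi^z$ is bounded,
\begin{equation}\label{4.1}
\Theta(x)\le C\log\big(2+1/d(x)\big).
\end{equation}

\begin{theorem}\label{weighted}
Let $\Omega$ be a $C^{m,1}$ domain, $m\ge1$, and let $|\alpha|,|\beta|\le m$. For $x,y\in\Omega$ put
$$\rho=|x-y|+d(x),\qquad\Lambda=1+\Theta(x)+\Theta(y),$$
where $\Theta(x)$ is omitted if $|\alpha|<m$ and $\Theta(y)$ is omitted if $|\beta|<m$.

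\smallskip\noindent
{\rm(a)} $|\nabla_x\Gab|+|\nabla_y\Gab|\le C\Lambda|x-y|^{1-n-k}$.

\smallskip\noindent
{\rm(b)} For every $q\in\R^n$,
$$|q\cdot(\nabla_x+\nabla_y)\Gab|\le C\Lambda\big(\rho|q|+|q\cdot\nu(x')|\big)\rho^{1-n-k}.$$

\noindent
{\rm(c)} Let $\sw$ be $\Omega$ or any of the sets $\sw_R^z$, and let $\sigma\in C^{0,s}(\overline\sw)$ be tangential, $0<s\le1$. Then for $x,y\in\sw$,
$$|L_\sigma\Gab|\le C\Lambda\,|\sigma|_{C^{0,s}(\overline\sw)}|x-y|^{1-n-k+s},$$
with $C$ independent of $\sw$.
\end{theorem}

The proof rests on the following local estimates.

\begin{lemma}\label{local}
Let $x\in\Omega$ and $r\le\operatorname{diam}\Omega$, and let $u,w$ be solutions in $B_r(x)$. All suprema are over $\Omega_r(x)$.

\smallskip\noindent
{\rm(a)} $r^{m+1}|D^{m+1}u(x)|\le C(1+\Theta(x))\sup|u|$.

\smallskip\noindent
{\rm(b)} Let $|q|\le1$, $|q\cdot\nu(x')|\le Kr$ and $v=q\cdot\nabla u+w$. Then for $j\le m$
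$$r^j|D^jv(x)|\le C(K)\big[\sup|v|+(1+\Theta(x))\sup|u|\big],$$
and $\Theta(x)$ may be omitted if $j<m$.
\end{lemma}

\begin{proof}
After shrinking $r$ by a fixed factor we may assume that $\delta\equiv r/4\le\delta_0$, with $\delta_0$ as in Lemma \ref{riesz}. If $d(x)\ge r/64$, both claims are interior estimates for functions with constant Laplacian. Otherwise use the coordinates at $x'$, so that $x=\delta te_n$ with $t<1/16$. Set
$$\hat u(y)=u(\delta y),\quad\hat w(y)=\delta w(\delta y),\quad\hat v(y)=\delta v(\delta y)=q\cdot\nabla\hat u+\hat w .$$
Let $a=\sup|u|$ and $A=a+\sup|v|$. In the part of $B_1$ inside the rescaled domain we have $|\hat v|\le\delta A$. By (F4) we also have $|\nabla\hat u|\le Ca$ there, and so $|\hat w|\le CA$.

Apply Theorem \ref{flat}, with $\ep=C\delta$, to obtain comparison functions $u_0$ and $w_0$ for $\hat u$ and $\hat w$. That theorem and Lemma \ref{riesz} give
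\begin{equation}\label{4.2}
|D^{m+1}(\hat u-u_0)(te_n)|\le C\delta(1+\Theta(x))a .
\end{equation}
Since $|D^{m+1}u_0(te_n)|\le Ca$, this proves (a).

For (b) note that $|q_n|\le4K\delta$, and put $v_0=(q-q_ne_n)\cdot\nabla u_0+w_0$. This function has constant Laplacian and is odd or even in $y_n$. Moreover
\begin{equation}\label{4.3}
\hat v-v_0=q\cdot\nabla(\hat u-u_0)+q_n\partial_nu_0+(\hat w-w_0).
\end{equation}
By Theorem \ref{flat}(a), $|v_0|\le C\delta A$ in the part of $B_{1/8}$ inside the rescaled domain. Every point of $B_{1/10}^+$ is within $C\delta$ of that set, and $|\nabla v_0|\le CA$. So the same bound holds in $B^+_{1/10}$, and by parity in $B_{1/10}$. Interior estimates now give $|D^jv_0(te_n)|\le C\delta A$.

The $j$-th derivatives of the right side of \eqref{4.3} at $te_n$ are at most $C\delta A$ by Theorem \ref{flat}(a), except for those of the first term when $j=m$, which are bounded by \eqref{4.2}. As $D^j\hat v(te_n)=\delta^{j+1}D^jv(x)$, this proves (b).
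\end{proof}

\noindent{\bf Proof of Theorem \ref{weighted}.} For (a), apply Lemma \ref{local}(a) to $D_y^\beta G(\cdot,y)$ with $r=|x-y|/2$ and use \eqref{2.1}. If $|\alpha|<m$, \eqref{2.1} alone suffices. The bound for $\nabla_y\Gab$ follows by symmetry.

\step{Step 1: Proof of (b) for $\alpha=\beta=0$.} Let $\bar\nu$ be a bounded Lipschitz extension of $\nu$ to $\R^n$. The field $\sigma=q-(q\cdot\bar\nu)\bar\nu$ is Lipschitz and tangential, and
$$|\sigma(x)-q|+|\sigma(y)-q|\le C\big(\rho|q|+|q\cdot\nu(x')|\big).$$
If $|x-y|\ge d(x)/2$, then $\rho$ is comparable to $|x-y|$, and the claim follows from Theorem \ref{rough}(b) with $s=1$ and \eqref{2.1}. It extends to $y\in B_{d(x)/2}(x)$ by the maximum principle for the harmonic function $q\cdot V(x,\cdot)$.

\step{Step 2: Proof of (b) in general.} If $x_1\in\Omega$ is within $C\rho$ of $x$, then $|x_1'-x'|\le C\rho$, and therefore
\begin{equation}\label{4.4}
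|\nu(x_1')-\nu(x')|\le C\rho .
\end{equation}
Suppose first that $|x-y|\le d(x)/4$. By Step 1 and \eqref{4.4},
$$|q\cdot V|\le C\big(\rho|q|+|q\cdot\nu(x')|\big)\rho^{1-n}\quad\text{on }B_{d(x)/2}(x)\times B_{d(x)/2}(x).$$
Interior estimates in each variable then give (b).

Suppose next that $|x-y|>d(x)/4$, and let $r=|x-y|/4$, which is comparable to $\rho$. The component of $q$ along $\nu(x')$ is handled by (a), so we may assume that $q\perp\nu(x')$ and $|q|=1$. By Step 1 and \eqref{4.4}, $|q\cdot V|\le Cr^{2-n}$ on $\Omega_r(x)\times\Omega_r(y)$, and $|q\cdot\nu(y')|\le Cr$.

For $x_1\in\Omega_r(x)$ apply Lemma \ref{local}(b) at the point $y$, with $u=G(x_1,\cdot)$ and $w=q\cdot\nabla_xG(x_1,\cdot)$. This gives
$$|q\cdot D_y^\beta V(x_1,y)|\le C(1+\Theta(y))r^{2-n-|\beta|},$$
without $\Theta(y)$ if $|\beta|<m$. Now apply the lemma at the point $x$, with $u=D_y^\beta G(\cdot,y)$ and $w=q\cdot\nabla_yD_y^\beta G(\cdot,y)$. We have just bounded $\sup|v|$, and $\sup|u|\le Cr^{2-n-|\beta|}$ by \eqref{2.1}. This proves (b).

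\step{Step 3: Proof of (c).} Write
$$L_\sigma\Gab=\sigma(x)\cdot(\nabla_x+\nabla_y)\Gab+(\sigma(y)-\sigma(x))\cdot\nabla_y\Gab .$$
The last term is bounded by (a). There is a point of $\overline\sw\cap\bd$ within $Cd(x)$ of $x$; for $\sw=\sw^z_R$ take the one vertically below $x$. Since $\sigma$ is tangential there, $|\sigma(x)\cdot\nu(x')|\le C|\sigma|_{C^{0,s}}\rho^s$. By (b) the first term is therefore at most $C\Lambda|\sigma|_{C^{0,s}}\rho^{1-n-k+s}$. The exponent is negative and $\rho\ge|x-y|$, so (c) follows. \qed

\section{The Cancellation Property}

We now come to the main result. The inequalities in (a), (b) and (c) are those of the corresponding parts of \cite[Theorem 5.1]{hoff}.

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$, $n\ge3$, be a bounded $C^1$ domain, let $G$ be $G_D$ or $G_N$, and let $m\ge0$. The following are equivalent, each inequality being required for all $|\alpha|,|\beta|\le m$.

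\smallskip\noindent
{\rm(a)} There are $R,C>0$ such that for all $z\in\bd$, $i<n$ and $x,y\in\sw_R^z$,
$$|L_{\tau_i^z}D_x^\alpha D_y^\beta G(x,y)|\le C|x-y|^{2-n-|\alpha|-|\beta|}.$$

\noindent
{\rm(b)} $\Omega$ is $C^{1,1}$, and for some (equivalently, every) $s\in(0,1]$ there is $C$ such that for all tangential $\sigma\in C^{0,s}(\overline\Omega)$ and $x,y\in\Omega$,
$$|L_\sigma D_x^\alpha D_y^\beta G(x,y)|\le C|\sigma|_{C^{0,s}}|x-y|^{1-n-|\alpha|-|\beta|+s}.$$

\noindent
{\rm(c)} There is $C$ such that for all $x,y\in\Omega$ and all $q$ with $q\perp\nu(x')$ or $q\perp\nu(y')$,
$$|q\cdot(\nabla_x+\nabla_y)D_x^\alpha D_y^\beta G(x,y)|\le C|q||x-y|^{2-n-|\alpha|-|\beta|}.$$

\noindent
{\rm(d)} If $m=0$: $\Omega$ is $C^{1,1}$. If $m\ge1$: $\Omega$ is $C^{m,1}$ and
$$\sup\{|I(z,t)|:z\in\bd,\ 0<t\le R_0\}<\infty,$$
where $I$ is the integral $I_D$ in \eqref{1.2} if $G=G_D$, and $I_N$ if $G=G_N$.
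\end{theorem}

The $C^{1,1}$ requirement in (b) cannot be dropped, since for $m=0$ the inequality there holds in every $C^1$ domain by Theorem \ref{rough}. Under (d), Theorem \ref{weighted} also gives (b) for fields defined only on $\sw_R^z$, and (c) with any Lipschitz extension $\nu(x)$ in place of $\nu(x')$. If $\bd$ is $C^{m+1,\lambda}$ for some $\lambda>0$, the bounds pass to boundary points by continuity. Hoff's theorem is therefore included.

\begin{corollary}\label{cor}
Let $m\ge1$ and let $\omega$ be a concave modulus of continuity.

\smallskip\noindent
{\rm(a)} If $\int_0^1\omega(t)\,dt/t<\infty$, cancellation of order $m$ holds for $G_D$ and $G_N$ in every $C^{m+1,\omega}$ domain.

\smallskip\noindent
{\rm(b)} If $\int_0^1\omega(t)\,dt/t=\infty$, it fails for both in some uniformly convex $C^{m+1,\omega}$ domain.

\smallskip\noindent
{\rm(c)} If it holds for $G_N$, it holds for $G_D$. The converse is false for every $m\ge1$ and $n\ge3$.
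\end{corollary}

\begin{proof}
(a) The kernel in \eqref{1.2} is odd, so we may subtract from the derivatives of $\psi^z$ their values at the origin. Thus $|I|\le C\int_0^{R_0}\omega(t)\,dt/t$.

(b) Let $f^{(m+1)}(t)=\operatorname{sgn}(t)\,\omega(|t|)$, with $f^{(j)}(0)=0$ for $j\le m$. Modify a unit ball by adding $\ep\chi(\xi)f(\xi_1)$ to its graph function at one point $z$, where $\chi$ is a cutoff equal to one near the origin. For small $\ep>0$ the domain is uniformly convex. Up to bounded terms, the $(1,\dots,1)$ component of both $I_D(z,t)$ and $I_N(z,t)$ is
$$\ep\int_{t<|\xi|<R_0}\frac{|\xi_1|\,\omega(|\xi_1|)}{|\xi|^n}\,d\xi\ge\frac\ep C\int_t^{R_0}\frac{\omega(a)}a\,da,$$
which is unbounded as $t\to0$.

(c) The first claim holds because $I_D$ is a contraction of $I_N$. For the second, let $\bd$ be smooth except at the origin, near which it is the graph of
$$\psi(\xi)=P(\xi)/|\xi|,\qquad P(\xi)=\operatorname{Re}(\xi_1+i\xi_2)^{m+2}.$$
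This function is homogeneous of degree $m+1$ and smooth away from $0$, so $\Omega$ is $C^{m,1}$. If $Y$ is a homogeneous harmonic polynomial of degree $l\ge1$ on $\R^{n-1}$, then
$$\partial_j(|\xi|^aY)=\Big(1+\frac a{2l+n-3}\Big)|\xi|^a\partial_jY+a|\xi|^{a-2}Y^+,$$
where $Y^+=\xi_jY-|\xi|^2\partial_jY/(2l+n-3)$ is harmonic of degree $l+1$. Hence on the unit sphere $\partial_1^{m+1}\psi$ is a positive multiple of $\partial_1^{m+1}P=(m+2)!\,\xi_1$ plus harmonics of higher degree. So $|I_N(0,t)|$ grows like $\log(1/t)$. On the other hand $\Delta\psi$ is a multiple of $|\xi|^{-3}P$. Thus $D^{m-1}\Delta\psi$ contains only harmonics of degree at least three, and $I_D(0,t)=0$ if $R_0$ is small.

It remains to bound $I_D$ at $z=(a,\psi(a))$ for small $\delta=|a|>0$. The coordinates at $z$ are obtained by a translation and a rotation within $C\delta$ of the identity. Hence $\psi^z=\psi\circ p+g_2$ with $p(\xi)=a+\xi+g_1(\xi)$, where $g_1(0)=0$ and $g_1,g_2$ have $C^{m,1}$ norms at most $C\delta$. Since $|D^{m+2}\psi(p)|\le C/|p|$, the chain rule gives
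\begin{align*}
|D^{m+2}\psi^z(\xi)|&\le C/\delta&&\text{for }|\xi|\le\delta/4,\\
|D^{m+1}\psi^z(\xi)-D^{m+1}\psi(\xi)|&\le C\delta/|\xi|&&\text{for }4\delta\le|\xi|\le R_0 .
\end{align*}
The first region contributes a bounded amount to $I_D(z,t)$ because the kernel is odd. So does the second, because $I_D(0,\cdot)=0$. So does the annulus between them, because $D^{m+1}\psi^z$ is bounded.
\end{proof}

For the necessity of (d) we need to know that $G$ is nondegenerate near the boundary. Let $E_z$ be the normal line at $z\in\bd$ in the Dirichlet case and the tangent plane in the Neumann case, viewed as linear subspaces.

\begin{lemma}\label{nondeg}
Let $\Omega$ be a $C^1$ domain.

\smallskip\noindent
{\rm(a)} There are $t_0,c>0$ such that $|V(x,y)|\ge ct^{1-n}$ whenever $t\le t_0$ and $d(x)$, $d(y)$, $|x-y|$ all lie in $[t/4,4t]$.

\smallskip\noindent
{\rm(b)} If $\Omega$ is $C^{1,1}$, then for each $z\in\bd$ and $R\le R_0$ the vectors $\nabla_xG(z,y)$, $y\in\sw_R^z$, span $E_z$.
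\end{lemma}

\begin{proof}
Let $z_j\in\bd$ and $t_j\to0$. In the coordinates at $z_j$ put $G_j(x,y)=t_j^{n-2}G(t_jx,t_jy)$. The rescaled domains converge to the upper half-space, and $|G_j|\le C|x-y|^{2-n}$. By interior estimates, any subsequence has a further subsequence which converges with all derivatives to a limit $G_\infty$, locally uniformly on pairs of distinct points of the open half-space.

Fix $y$. Then $-\Delta G_\infty(\cdot,y)=\delta_y$. In the Dirichlet case $G_\infty(\cdot,y)$ vanishes continuously on $\{x_n=0\}$, by the H\"older estimate in (F2). In the Neumann case the $L^2$ gradient bound in (F2) lets us pass to the limit in the weak boundary condition. So $(G_\infty-G_0)(\cdot,y)$ extends by reflection to an entire harmonic function which tends to zero at infinity. It therefore vanishes, and $G_j\to G_0$.

Now $(\nabla_x+\nabla_y)G_0=\mp2\partial_n\Gamma(x-y^*)e_n$ does not vanish in the open half-space. This gives (a) by contradiction, taking $z_j=x_j'$ along a sequence of counterexamples.

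For (b) take $z_j=z$. By (F4) the functions $\nabla_xG_j(\cdot,y)$ are equicontinuous up to the boundary near $0$. Hence
$$\nabla_xG_j(0,y)\to\nabla_xG_0(0,y)=\frac{y\mp y^*}{c_n|y|^n}.$$
The vectors on the left lie in $E_z$ by the boundary condition, and the limits span $E_z$ as $y$ varies.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.} Assume (d). If $m\ge1$, the weight $\Lambda$ in Theorem \ref{weighted} is bounded. If $m=0$ we use that theorem with $m=1$ and $\alpha=\beta=0$, so that $\Lambda=1$. In either case Theorem \ref{weighted} and the symmetry of $G$ give (a), (c), and (b) for every $s$. We now show that each of (a), (c), and (b) for a single $s$, implies (d).

\step{Step 1: (a) implies that $\Omega$ is $C^{1,1}$.} In the coordinates at $z$ take $x=(\tilde x,R/2)$ with $|\tilde x|\le R/2$, and $y=x+(\xi,|\xi|)$ with $\xi$ small. Since $G-\Gamma$ is smooth in the interior,
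$$L_{\tau_i^z}G(x,y)=\big(\partial_i\psi^z(\tilde x)-\partial_i\psi^z(\tilde x+\xi)\big)\partial_n\Gamma(x-y)+O(1).$$
Here $|\partial_n\Gamma(x-y)|$ is a positive multiple of $|\xi|^{1-n}$, while the left side is $O(|\xi|^{2-n})$. So $\nabla\psi^z$ is Lipschitz near the origin.

\step{Step 2: (c) implies that $\Omega$ is $C^{1,1}$.} Let $x,y,t$ be as in Lemma \ref{nondeg}(a), with $t$ small. Then $|V(x,y)|\ge ct^{1-n}$. By (c), the projections of $V(x,y)$ on $\nu(x')^\perp$ and on $\nu(y')^\perp$ are $O(t^{2-n})$. So the lines spanned by $\nu(x')$ and $\nu(y')$ both make an angle $O(t)$ with the line spanned by $V$. Since $\nu$ is uniformly continuous, $\nu(x')\cdot\nu(y')>0$, and hence
\begin{equation}\label{5.1}
|\nu(x')-\nu(y')|\le Ct .
\end{equation}
For $z\in\bd$ put $z_t=z-t\nu(z)$, so that $t/2\le d(z_t)\le t$. Apply \eqref{5.1} to the pairs $(z_t,z_{t/2})$, $(z_{t/2},z_{t/4}),\dots$ and sum. As $(z_t)'\to z$ when $t\to0$, we get $|\nu((z_t)')-\nu(z)|\le Ct$. If $\zeta\in\bd$ and $t=|z-\zeta|$ is small, \eqref{5.1} also applies to the pair $(z_t,\zeta_t)$. Therefore $|\nu(z)-\nu(\zeta)|\le C|z-\zeta|$.

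This settles the case $m=0$. From now on $m\ge1$, $\Omega$ is $C^{1,1}$, and one of (a), (b), (c) holds.

\step{Step 3: Bounds for derivatives of order $m+1$.} Fix $z\in\bd$, a small $R$, and $y_0\in\sw_R^z$. We show by induction on $j\le m+1$ that $D_x^jG(x,y)$ is bounded for $x\in\Omega$ near $z$ and $y$ near $y_0$. For $j\le1$ this follows from \eqref{2.1}.

Suppose it is true for some $j$ with $1\le j\le m$. By interior estimates in $y$, $\nabla_yD_x^jG$ is bounded on smaller neighborhoods. Use the hypothesis with $|\alpha|=j$ and $\beta=0$, taking for $\sigma$ in case (b) the fields $\tau_i^z$ times a cutoff. It follows that $q\cdot\nabla_xD_x^jG$ is uniformly bounded for unit vectors $q$ in a hyperplane depending on $x$, namely $\nu(x')^\perp$ or the span of the $\tau_i^z(x)$. In an orthonormal frame adapted to this hyperplane, this bounds every component of $D_x^{j+1}G$ except the purely normal one. Since $j+1\ge2$, that one is bounded by the equation $\Delta_xG=\kappa$. This completes the induction.

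By Lemma \ref{nondeg}(b) we can thus choose finitely many functions $u_l=G(\cdot,y_l)$ such that the vectors $\nabla u_l(z)$ form a basis of $E_z$, and each $u_l$ is a solution near $z$ with bounded derivatives up to order $m+1$.

\step{Step 4: $\Omega$ is $C^{m,1}$.} Extend the $u_l$ to $C^{m,1}$ functions on a neighborhood of $z$. At the points $(\xi,\psi^z(\xi))$ the Dirichlet and Neumann conditions give, respectively,
$$\tilde Du_1+\partial_nu_1\,\nabla\psi^z=0,\qquad\tilde Du_l\cdot\nabla\psi^z=\partial_nu_l\quad(l=1,\dots,n-1).$$
By the choice of the $u_l$, either system can be solved for $\nabla\psi^z$ near the origin. Thus $\nabla\psi^z(\xi)=\Phi(\xi,\psi^z(\xi))$ with $\Phi\in C^{m-1,1}$. Consequently $\psi^z\in C^{j,1}$ implies $\psi^z\in C^{j+1,1}$ for $j\le m-1$, and $\psi^z$ is $C^{m,1}$ near the origin. Since $z$ was arbitrary, $\Omega$ is $C^{m,1}$.

\step{Step 5: $I$ is bounded.} For $\zeta\in\bd$ near $z$, the vectors $\nabla u_l(\zeta)$ form a basis of $E_\zeta$, uniformly in $\zeta$. Fix $\delta\le\delta_0$ so small that for all such $\zeta$ the $u_l$ are solutions in $B_\delta(\zeta)$, with uniformly bounded derivatives up to order $m+1$. Apply Theorem \ref{flat}(b) to $u_l(\delta\,\cdot)$ in the coordinates at $\zeta$. It shows that $\nabla u_l(\zeta)\cdot\nabla D^{m+1}H(te_n)$ is bounded independently of $\zeta$ and $t\le1/16$. Hence so is the quantity $\sm(t)$ of Lemma \ref{riesz}. By that lemma, $I(\zeta,t)$ is uniformly bounded for $t\le\delta/16$. For larger $t$ it is trivially bounded. Covering $\bd$ by finitely many such neighborhoods, we obtain (d). \qed

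\section{An Application to Fluid Mechanics}

In \cite[Section 6]{hoff} the cancellation property is used to control the time integral of a scalar force potential along particle paths of a compressible flow in $\R^3$. The decisive term is the integral over $\Omega$ of $L_u\nabla_yG_N(x,y)\cdot f(y)$, where $u$ is the velocity and $f$ is the momentum. It is estimated there by cancellation of order one, for which \cite[Theorem 5.1]{hoff} requires a $C^5$ boundary. By Corollary \ref{cor} that pointwise bound can fail in $C^2$ domains. The integral estimate nevertheless holds in all $C^{1,1}$ domains, with the same exponents.

\begin{corollary}
Let $\Omega\subset\R^n$ be a $C^{1,1}$ domain, $0<s\le1$ and $p>n/s$. For every tangential $u\in C^{0,s}(\overline\Omega)$ and every $f\in L^p(\Omega)$,
$$\sup_{x\in\Omega}\int_\Omega|L_u\nabla_yG(x,y)|\,|f(y)|\,dy\le C|u|_{C^{0,s}}|f|_{L^p}.$$
\end{corollary}

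\begin{proof}
By Theorem \ref{weighted}(c) with $m=1$ and \eqref{4.1},
$$|L_u\nabla_yG(x,y)|\le C|u|_{C^{0,s}}|x-y|^{s-n}\log\big(2+1/d(y)\big).$$
The logarithm lies in $L^a(\Omega)$ for every $a<\infty$, and $p>n/s$ means that $p'(n-s)<n$. By H\"older's inequality the right side has $L^{p'}$ norm in $y$ at most $C|u|_{C^{0,s}}$, uniformly in $x$.
\end{proof}

This concerns the one estimate only. Other steps in the construction of the flow may need more boundary regularity.

\section{Appendix: Comparison with Solutions in a Half-Space}

This section is independent of Sections 3--6. Let $m\ge1$, and let $\psi\in C^{m,1}(\R^{n-1})$ be supported in $\{|\xi|\le2\}$ and satisfy
\begin{equation}\label{7.1}
\psi(0)=0,\qquad\nabla\psi(0)=0,\qquad|\psi|_{C^{m,1}}\le\ep\le\ep_0,
\end{equation}
where $\ep_0=\ep_0(n,m)$ is small. We regard $\nabla\psi$ as a vector in $\R^n$ with last component zero. Put $\Omega_\psi=\{x_n>\psi(\tilde x)\}$ and
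$$H(x)=-2\int_{\R^{n-1}}\Gamma\big(x-(\xi,0)\big)\psi(\xi)\,d\xi,\qquad x_n>0 .$$
Then $H$ is harmonic and $\partial_nH$ is the Poisson integral of $\psi$. By the Schauder estimates for the Neumann problem,
\begin{equation}\label{7.2}
|\nabla H|_{C^{m,1/2}(B_1^+)}\le C\ep .
\end{equation}

\begin{theorem}\label{flat}
Let $u$ be a solution in $B_1$ for the domain $\Omega_\psi$, with $|u|\le1$, and let $b=\nabla u(0)$. There is a function $u_0$ on $B_{1/3}$ with $|u_0|\le C$ and with the same constant Laplacian as $u$, odd in $x_n$ in the Dirichlet case and even in the Neumann case, such that

\smallskip\noindent
{\rm(a)} $|D^j(u-u_0)|\le C\ep$ in $\Omega_\psi\cap B_{1/8}$ for $j\le m$;

\smallskip\noindent
{\rm(b)} $|D^{m+1}(u-u_0\pm b\cdot\nabla H)(te_n)|\le C\ep$ for $0<t\le1/16$.

\smallskip\noindent
Here $C$ depends only on $n$ and $m$.
\end{theorem}

\noindent{\bf Proof.}

\step{Step 1: Construction of $u_0$.} Let $Y(x)=x-\psi(\tilde x)e_n$ and write $u=U\circ Y$. In $B_{3/4}^+$ the function $U$ is a weak solution of $\dv(A\nabla U)=\Delta u$, with zero Dirichlet or conormal data on $\{y_n=0\}$, where
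$$\mathrm{Id}-A=e_n\otimes\nabla\psi+\nabla\psi\otimes e_n-|\nabla\psi|^2e_n\otimes e_n .$$
The Schauder estimates give $|U|_{C^{m,1/2}(B_{1/2}^+)}\le C$. So $F\equiv(\mathrm{Id}-A)\nabla U$ has norm at most $C\ep$ in $C^{m-1,1/2}(B_{1/2}^+)$.

Fix $\eta\in C_c^\infty(B_{1/2})$ with $\eta=1$ on $B_{1/3}$. For a bounded field $Z$ on $B_{1/2}^+$ define
$$TZ(y)=\int_{w_n>0}K(y,w)\cdot\eta(w)Z(w)\,dw,\qquad K(y,w)=\nabla_wG_0(y,w).$$
Then $\dv(\nabla TZ-\eta Z)=0$ in the half-space. On its boundary $TZ=0$ in the Dirichlet case, and $(\nabla TZ-\eta Z)\cdot e_n=0$ weakly in the Neumann case. By the Schauder estimates again,
\begin{equation}\label{7.3}
|TZ|_{C^{j,1/2}(B_1^+)}\le C(n,j)|Z|_{C^{j-1,1/2}(B_{1/2}^+)},\qquad j\ge1 .
\end{equation}

Put $u_0=U-TF$. This function is bounded in $B_{1/3}^+$, has the same constant Laplacian as $u$, and satisfies the homogeneous boundary condition on $\{y_n=0\}$. Extend it by odd or even reflection. Its derivatives of each order are then bounded in $B_{1/4}$. Now
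\begin{equation}\label{7.4}
u-u_0=(u_0\circ Y-u_0)+(TF)\circ Y,
\end{equation}
and (a) follows from \eqref{7.1} and \eqref{7.3}.

\step{Step 2: The principal part of $F$.} For $a\in\{m+\frac12,m+1\}$ we write $f\in\sP(a)$ if, on the set under consideration, $f=P+R$, where $P$ is a polynomial of degree at most $m$ with coefficients bounded by $C\ep$, and $|R(y)|\le C\ep|y|^a$.

Note that $\nabla U(0)=b$. Split $F=F_1+F_2$, where
$$F_1=(b\cdot\nabla\psi)e_n+b_n\nabla\psi .$$
Each component of $F_2$ is a sum of terms $\pm fh$. Here $f=\partial_i\psi$, and $h$ is a component of $\nabla U-b$ or of $\partial_nU\,\nabla\psi$. Both factors vanish at the origin. By Taylor's theorem
$$f=P+O(\ep|y|^m),\qquad h=Q+O(|y|^{m-1/2}),$$
where $P$ and $Q$ are polynomials vanishing at the origin, with coefficients $O(\ep)$ and $O(1)$ respectively. Since $|f|\le C\ep|y|$ and $|Q|\le C|y|$, we get $fh=PQ+O(\ep|y|^{m+1/2})$. Hence $F_2\in\sP(m+\frac12)$ on $B^+_{1/2}$.

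\step{Step 3: $TF_2\in\sP(m+1)$ on $B_{1/4}^+$.} For the polynomial part of $F_2$ this follows from \eqref{7.3} with $j=m+1$. Let $R$ be the remainder, so that $|R(w)|\le C\ep|w|^{m+1/2}$. Let $K_m(\cdot,w)$ be the Taylor polynomial of degree $m$ of $K(\cdot,w)$ at the origin. We have
$$|D_y^jK(y,w)|\le C|w|^{1-n-j}\quad\text{for }|y|\le|w|/2 .$$
Therefore $\int K_m\cdot\eta R\,dw$ is a polynomial with coefficients $O(\ep)$. Its difference from $TR(y)$ is at most $C\ep$ times
\begin{align*}
&|y|^{m+1}\int_{2|y|<|w|<1}|w|^{1/2-n}\,dw\\
&\quad+\int_{|w|<2|y|}\Big(|y-w|^{1-n}+\sum_{j\le m}|y|^j|w|^{1-n-j}\Big)|w|^{m+1/2}\,dw,
\end{align*}
and this is at most $C|y|^{m+1}$.

\step{Step 4: Computation of $TF_1$.} Put $g=\mp b\cdot\nabla H$ and $w_1=b_n\psi+g$.

In the Dirichlet case $b=b_ne_n$. Then $w_1=b_n(\psi-\partial_nH)$ vanishes on $\{y_n=0\}$, and $\nabla w_1-F_1=\nabla g$ is divergence free. In the Neumann case $b_n=0$. Then $\nabla w_1-F_1=\nabla g-(b\cdot\nabla\psi)e_n$ is divergence free, and its last component vanishes on $\{y_n=0\}$.

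In both cases $TF_1-w_1$ is harmonic in $B_{1/3}^+$, satisfies the homogeneous boundary condition, and is $O(\ep)$. By reflection it belongs to $\sP(m+1)$ on $B_{1/4}^+$. Since also $\psi\in\sP(m+1)$, Step 3 now gives
\begin{equation}\label{7.5}
TF-g\in\sP(m+1)\quad\text{on }B_{1/4}^+ .
\end{equation}

\step{Step 5: Return to the original variables.} We work on the cone $\mathcal K=\{x\in B_{1/8}:x_n>|\tilde x|\}$. For $x\in\mathcal K$ the segment from $x$ to $Y(x)$ lies in $B^+_{1/4}$ and has length at most $C\ep|x|^2$. Since $\psi\in\sP(m+1)$, composition with $Y$ preserves the class $\sP(m+1)$, and $u_0\circ Y-u_0\in\sP(m+1)$.

Write $g=Q+R$, where $Q$ is the Taylor polynomial of $g$ of degree $m$ at the origin. By \eqref{7.2}, $|\nabla R(y)|\le C\ep|y|^{m-1/2}$, so that $|R\circ Y-R|\le C\ep|x|^{m+3/2}$. Hence $g\circ Y-g\in\sP(m+1)$. By \eqref{7.4} and \eqref{7.5}, we conclude that
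$$h\equiv u-u_0-g\in\sP(m+1)\quad\text{on }\mathcal K .$$

Let $P$ be the polynomial part of $h$, and let $\phi_t$ be a standard radial mollifier supported in $B_{t/2}$. The function $h$ is harmonic in $\mathcal K$, which contains $B_{t/2}(te_n)$. By the mean value property,
$$|D^{m+1}h(te_n)|=\big|\big((h-P)*D^{m+1}\phi_t\big)(te_n)\big|\le C\ep .$$
This proves (b). \qed

\medskip
It remains to relate $H$ to the integrals \eqref{1.2}. Let $\Omega$ be a $C^{m,1}$ domain, and fix a cutoff $\chi$ supported in $\{|\xi|\le2\}$ with $\chi=1$ for $|\xi|\le1$. For $z\in\bd$ put
$$\psi(\xi)=\delta^{-1}\chi(\xi)\psi^z(\delta\xi).$$
There is $\delta_0\le\min\{1,R_0/4\}$, independent of $z$, such that \eqref{7.1} holds with $\ep=C\delta$ for all $\delta\le\delta_0$. In the coordinates at $z$ we have $\Omega_\psi\cap B_1=\delta^{-1}\Omega_\delta(z)$, and the vector $b$ of Theorem \ref{flat} lies in $E_z$, that is, on the $x_n$-axis in the Dirichlet case and in $\{x_n=0\}$ in the Neumann case.

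\begin{lemma}\label{riesz}
With this $\psi$, and for $\delta\le\delta_0$ and $0<t\le1$, define
\begin{align*}
\sm(t)&=\max\{|b\cdot\nabla D^{m+1}H(te_n)|:b\in E_z,\ |b|\le1\},\\
\mathcal J(t)&=\delta^m|I(z,\delta t)-I(z,\delta)| .
\end{align*}
Then $\sm(t)\le C(\mathcal J(t)+\delta)$ and $\mathcal J(t)\le C(\sm(t)+\delta)$.
\end{lemma}

\begin{proof}
The function $\partial_n\tilde D^{m+1}H$ is the Poisson integral of $D^{m+1}\psi$ and is therefore $O(\delta)$. For $j<n$,
$$\partial_j\tilde D^{m+1}H(te_n)=-\frac2{c_n}\int\frac{\xi_j}{(|\xi|^2+t^2)^{n/2}}D^{m+1}\psi(\xi)\,d\xi .$$
On $\{|\xi|\le2\}$ this kernel differs from $\xi_j|\xi|^{-n}\mathbf 1_{\{t<|\xi|<1\}}$ by a function whose $L^1$ norm is bounded independently of $t$. After rescaling we obtain
\begin{equation}\label{7.6}
\tilde D^{m+2}H(te_n)=-\frac{2\delta^m}{c_n}\big(I_N(z,\delta t)-I_N(z,\delta)\big)+O(\delta).
\end{equation}
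Contracting the last two indices and using $\Delta H=0$ gives
\begin{equation}\label{7.7}
\partial_n^2\tilde D^mH(te_n)=\frac{2\delta^m}{c_n}\big(I_D(z,\delta t)-I_D(z,\delta)\big)+O(\delta).
\end{equation}

In the Neumann case $\sm(t)$ is comparable to $|\tilde DD^{m+1}H(te_n)|$. The components of this tensor include those in \eqref{7.6}. By harmonicity, all of them are linear combinations of these and of the components of $\partial_n\tilde D^{m+1}H$. In the Dirichlet case $\sm(t)$ is comparable to $|\partial_nD^{m+1}H(te_n)|$, and the same statements hold with \eqref{7.7} in place of \eqref{7.6}. Both inequalities follow.
\end{proof}

\end{document}
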